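\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Kolmogorov's condition for the Lagrange and Kovalevskaya tops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study globally the non-degeneracy of the frequency maps of the two
classical integrable heavy tops. A Lagrange top with moments of inertia
$A,A,C$ satisfies Kolmogorov's condition on every Liouville torus if and
only if $C\le\frac32A$. For its Euler--Poisson equations the exact range
is $A\le C\le\frac85A$. If the spin is fixed instead, the condition always
holds, which extends Horozov's theorem on the spherical pendulum. For the
Kovalevskaya top, with any area constant, we prove the condition whenever
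the Kovalevskaya quintic has five distinct real roots. Each of the two
regions where the quintic has non-real roots contains degenerate tori.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with a heavy rigid body with a fixed point, in the
integrable cases of Lagrange and Kovalevskaya. We want to know which
Liouville tori satisfy Kolmogorov's condition
\begin{equation}\label{kol}
\det\left(\frac{\partial^2H}{\partial I_i\partial I_j}\right)\neq0,
\end{equation}
where $I_j$ are action variables. This is the hypothesis of the KAM theorem
\cite{Ar}, and it says that the frequency map is a local diffeomorphism.
A torus on which (\ref{kol}) fails is called \emph{degenerate}.

Take first the Lagrange top, with moments of inertia $A,A,C$. In suitable
units its Hamiltonian is
\begin{equation}\label{ham}
H=H_0+\frac\kappa2b^2,\qquad
H_0=\frac12p_\theta^2+\frac{a^2-2ab\cos\theta+b^2}{2\sin^2\theta}+\cos\theta,
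\qquad \kappa=\frac AC-1 .
\end{equation}
Here $a$ and $b$ are the angular momenta about the vertical and about the
symmetry axis. Together with the action $I$ of the nutation they form a
set of action variables. Depending on which symmetry a perturbation
preserves, one needs one of three Hessian determinants of $H$:
$$\begin{array}{lll}
\Delta &\mbox{in } (I,a,b), &\mbox{the full system on } T^*SO(3),\\
\Delta_a &\mbox{in } (I,b), &\mbox{the Euler--Poisson equations, $a$ fixed,}\\
\Delta_b &\mbox{in } (I,a), &\mbox{the motion of the axis, $b$ fixed.}
\end{array}$$

For an analytic system, (\ref{kol}) holds almost everywhere on a connected
family of tori once it holds on one of them. Such a torus can often be
found near a singular fibre, see Kn\"orrer \cite{Kn}, Zung \cite{Z1,Z2},
and Dullin and V\~u Ng\d{o}c \cite{DV}. This does not tell whether
degenerate tori exist, or where they are. That question is about the
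zeroes of a determinant of Abelian integrals, and it has been answered for
few systems. Horozov \cite{Ho} proved that the spherical pendulum has no
degenerate tori, that is, $\Delta_b\ne0$ for $b=0$. Georgiev \cite{Ge}
obtained the same result for the champagne bottle potential. To our
knowledge the question has remained open for the spinning Lagrange top and
for the Kovalevskaya top.

\begin{theorem}\label{t1}
The determinant $\Delta$ is different from zero on all Liouville tori of
the Lagrange top if and only if $C\le\frac32A$.
\end{theorem}

\begin{theorem}\label{t2}
{\em (i)} For all $A$ and $C$ one has $\Delta_b<0$ on every Liouville torus.

{\em (ii)} The determinant $\Delta_a$ is different from zero on all
Liouville tori, for all values of $a$, if and only if $A\le C\le\frac85A$.
\end{theorem}

\noindent
All the thresholds lie inside the range $0<C\le2A$ of physical bodies.
Outside the stated ranges, Proposition \ref{p2} gives explicit equations
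for the degenerate tori.

Next, consider the Euler--Poisson equations of the Kovalevskaya top,
$$2\dot p=qr,\quad 2\dot q=-pr-\gamma_3,\quad \dot r=\gamma_2,\quad
\dot\gamma=\gamma\times(p,q,r),\qquad |\gamma|=1 .$$
They have the first integrals
$$\begin{array}{l}
h=p^2+q^2+\frac12r^2-\gamma_1,\qquad
\ell=p\gamma_1+q\gamma_2+\frac12r\gamma_3,\\[1ex]
k=(p^2-q^2+\gamma_1)^2+(2pq+\gamma_2)^2 .
\end{array}$$
For each area constant $\ell$ this is a Hamiltonian system with two degrees
of freedom, to which (\ref{kol}) refers. It is solved in terms of the
quintic
\begin{equation}\label{S}
S=Q\varphi,\qquad Q(s)=(s-h)^2-k,\qquad \varphi(s)=sQ(s)+s-2\ell^2 .
\end{equation}
The discriminant locus of $S$ contains the bifurcation diagram. We consider
the tori lying over its complement.

\begin{theorem}\label{t3}
{\em (i)} If $S$ has five distinct real roots, then Kolmogorov's condition
holds on every torus of the level set $(h,k,\ell)$.

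{\em (ii)} The values for which $S$ has simple roots, not all real, form
two regions, $2\ell^2<h-\sqrt k$ and $2\ell^2>h-\sqrt k$. Each of them
contains degenerate tori. In particular, the level $h=\ell=0$, $k=\frac12$
is degenerate.
\end{theorem}

\noindent
In the two regions of part (ii) we obtain an equation for the degenerate
set (Proposition \ref{p5}). We do not determine its shape, nor the values
of $\ell$ for which it is empty.

The proofs reduce a determinant of periods to the values of one normalized
Abelian differential at finitely many points. Branch points serve as
diagonalizing coordinates, as in the modulation theory of Flaschka, Forest
and McLaughlin \cite{FFM}. Zeroes of normalized differentials were used to
prove non-degeneracy of finite-gap KdV tori, see Bikbaev and Kuksin
\cite{BK}. The reduction of determinants of periods by the reciprocity law
is used in \cite{Ga,GI} to count zeroes of Abelian integrals.

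In Section 2 we compute the three determinants of the Lagrange top, and in
Section 3 we find when they vanish. Section 4 contains a degeneracy
criterion for the Kovalevskaya top. The two parts of Theorem \ref{t3} are
proved in Sections 5 and 6.

\section{The Hessian of the Lagrange top}

Let $h$ denote the value of $H_0$. The variable $u=\cos\theta$ satisfies
$\dot u^2=f(u)$, where
\begin{equation}\label{f}
f(u)=2(h-u)(1-u^2)-a^2+2abu-b^2=2(u-u_1)(u-u_2)(u-u_3).
\end{equation}
On a Liouville torus $u$ oscillates between $u_1$ and $u_2$, and the roots
belong to the convex set
$${\cal D}=\{-1\le u_1<u_2\le1\le u_3,\ u_2<u_3\}.$$
By (\ref{f}),
\begin{equation}\label{viete}
h=u_1+u_2+u_3,\qquad (a\mp b)^2=-f(\pm1).
\end{equation}
These formulas associate to every point of $\cal D$ a torus with
$a\ge|b|$, in a continuous way. Put $w^2=f(u)$ and
$$I=\frac1{2\pi}\oint\frac{w\,du}{1-u^2},\qquad
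\frac1\nu=\frac{\partial I}{\partial h}=\frac1{2\pi}\oint\frac{du}w,\qquad
\bar u=\frac\nu{2\pi}\oint\frac{u\,du}w .$$
Thus $\nu$ is the frequency of the nutation, and $\bar u\in(u_1,u_2)$ is
the time average of $u$.

\subsection{The diagonal form}

The elementary symmetric functions of the roots are $h$, $ab-1$ and
$\frac12(a^2+b^2)-h$. Hence for $a^2\ne b^2$ the roots are local
coordinates on the space of tori, and
\begin{equation}\label{jac}
\det\frac{\partial(I,a,b)}{\partial(u_1,u_2,u_3)}=\pm\frac{V}{\nu(a^2-b^2)},
\qquad V=\prod_{i<j}(u_i-u_j).
\end{equation}

\begin{proposition}\label{p1}
For $a^2\ne b^2$, the Hessian of $H_0$ with respect to $(I,a,b)$ is the
quadratic form
$$\frac12\sum_{i=1}^3\frac{\bar u-u_i}{1-u_i^2}\,du_i^2 .$$
\end{proposition}

\noindent{\bf Proof.}
Differentiating twice the identity $I=I(H_0,a,b)$, we see that this form
equals $-\nu$ times the Hessian of $I(h,a,b)$. Let $\delta$ be the
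derivative along a constant vector in the space of $(h,a,b)$. Integrating
over a fixed complex loop around $[u_1,u_2]$, we get
$$\delta^2I=\frac1{2\pi}\oint R\,\frac{du}w,\qquad
R=\frac{2f\,\delta^2f-(\delta f)^2}{4f\,(1-u^2)} .$$
The numerator of $R$ has degree at most four. It vanishes at $u=\pm1$,
because $-f(\pm1)$ is the square of a linear function of $(a,b)$. Since
$\delta f(u_i)=-f'(u_i)\delta u_i$, the partial fraction expansion is
$$R=-\sum_i\frac{(\delta u_i)^2}{4(1-u_i^2)}\,\frac{f'(u_i)}{u-u_i}.$$
The identity
$$d\,\frac{w}{u-u_i}=\left(u-u_i-\frac{f'(u_i)}{2(u-u_i)}\right)\frac{du}w$$
shows that
$\frac1{2\pi}\oint\frac{f'(u_i)}{u-u_i}\frac{du}w=\frac2\nu(\bar u-u_i)$,
and the result follows. $\Box$

\subsection{The three determinants}

Introduce the positive numbers $x=\bar u-u_1$, $y=u_2-\bar u$,
$z=u_3-\bar u$. Then
$$f(\bar u)=2xyz,\qquad
\rho:=\frac{f'(\bar u)}{f(\bar u)}=\frac1x-\frac1y-\frac1z .$$

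\begin{proposition}\label{p2}
On every Liouville torus one has
$$\Delta=\Delta_0(1+\kappa G_{bb}),\quad \Delta_b=\Delta_0G_{bb},\quad
\Delta_a=\Delta_0\big(G_{aa}+\kappa(G_{aa}G_{bb}-G_{ab}^2)\big),$$
where $\Delta_0=-\nu^2f(\bar u)/(4V^2)<0$ and
$$\begin{array}{l}
G_{aa}=3+(h-\frac12a^2-\bar u)\rho,\qquad
G_{bb}=3+(h-\frac12b^2-\bar u)\rho,\\[1ex]
G_{ab}=\frac12(1-\bar u^2)\rho+\frac12xyz\rho^2+3\bar u+2(y+z-x).
\end{array}$$
\end{proposition}

\noindent{\bf Proof.}
Suppose first that $a^2\ne b^2$. By (\ref{viete}),
$\prod(1-u_i^2)=-\frac14(a^2-b^2)^2$. Proposition \ref{p1} and (\ref{jac})
then show that $\Delta_0$ is the determinant of the Hessian matrix of
$H_0(I,a,b)$. Let $G$ be the inverse matrix. The formulas for
$\Delta,\Delta_a,\Delta_b$ follow from (\ref{ham}) and Jacobi's theorem on
complementary minors.

It remains to compute the entries of $G$. Logarithmic differentiation of
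(\ref{viete}) gives
$$\frac{\partial a}{\partial u_i}=\frac{b-au_i}{2(1-u_i^2)},\qquad
\frac{\partial b}{\partial u_i}=\frac{a-bu_i}{2(1-u_i^2)} .$$
We can write $f$ as
\begin{equation}\label{fE}
f(u)=2(h-{\textstyle\frac12}b^2-u)(1-u^2)-(a-bu)^2,
\end{equation}
and also in the form with $a$ and $b$ interchanged. Therefore
$$G_{bb}=\sum_i\frac{2(1-u_i^2)}{\bar u-u_i}
\Big(\frac{\partial b}{\partial u_i}\Big)^2
=\sum_i\frac{h-\frac12b^2-u_i}{\bar u-u_i}
=3+(h-{\textstyle\frac12}b^2-\bar u)\rho,$$
and similarly for $G_{aa}$. At a root of $f$ we have
$(a-bu)(b-au)=2(1-u^2)\psi(u)$, where $\psi(u)=u^2-hu+\frac12ab$. Thus
$$G_{ab}=\sum_i\frac{\psi(u_i)}{\bar u-u_i}=\psi(\bar u)\rho+2h-3\bar u .$$
Substituting $\psi(\bar u)=\frac14f'(\bar u)+\frac12(1-\bar u^2)$ and
$h=3\bar u+y+z-x$ gives the stated expression.

The torus action generated by $a$ and $b$ is free near any Liouville torus.
So near a torus with $a=\pm b$ there are analytic actions $(I',a,b)$. On
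each side of the wall $a=\pm b$, $I'$ differs from $\pm I$ by an integer
combination of $a,b$ and a constant. This change does not affect the three
determinants, and the formulas extend by continuity. $\Box$

\section{Zeroes of the determinants of the Lagrange top}

\begin{lemma}\label{l1}
One has $-2/z<\rho<0$.
\end{lemma}

\noindent{\bf Proof.}
The time average of $f'(u)=2\ddot u$ is zero, and $f'$ is strictly convex.
By Jensen's inequality $f'(\bar u)<0$, so $\rho<0$.

Define an involution $u\mapsto u^*$ of $[u_1,u_2]$ by
$$(u_3-u)(u_3-u^*)=(u_3-u_1)(u_3-u_2).$$
A direct substitution shows that it preserves the measure $|du|/\sqrt f$.
Hence $z$ is the time average of $\frac12[(u_3-u)+(u_3-u^*)]$. The
inequality of arithmetic and geometric means yields $z^2>(z+x)(z-y)$.
This is equivalent to $1/x+1/z>1/y$, that is, to $\rho>-2/z$. $\Box$

\begin{proposition}\label{p3}
On every Liouville torus, $1<G_{aa}<3$, $1<G_{bb}<3$ and $G_{ab}>1$.
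\end{proposition}

\noindent{\bf Proof.}
Put $E=h-\frac12b^2$. As $f>0$ on $(u_1,u_2)$, formula (\ref{fE}) gives
$E\ge u_2$. As $f(E)\le0$, we also have $E\le u_3$. Thus
$0<E-\bar u\le z$, and Lemma \ref{l1} gives the bounds for $G_{bb}$. The
bounds for $G_{aa}$ follow by symmetry.

Let $\alpha=1+\bar u\ge x$ and $\beta=1-\bar u\le z$. Then
$$G_{ab}-1={\textstyle\frac12}\alpha\beta\rho+\alpha-2\beta
+{\textstyle\frac12}xyz\rho^2+2(y+z-x).$$
Regard $\alpha>0$ and $\beta$ as independent variables. The right-hand side
decreases in $\beta$. At $\beta=z$ it increases in $\alpha$, since
$1+\frac12z\rho>0$. Evaluating it at $\alpha=x$, $\beta=z$, we obtain
\begin{equation}\label{gab}
G_{ab}-1\ge\frac12\,y\,(x+z)\Big(\rho+\frac2z\Big)>0 .
\end{equation}
The first inequality is an equality when $u_1=-1$ and $u_3=1$. $\Box$

\vspace{2ex}
\noindent{\bf Proof of Theorems \ref{t1} and \ref{t2}.}
Theorem \ref{t2}(i) is immediate from Propositions \ref{p2} and \ref{p3}.
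Put $K=G_{bb}-G_{ab}^2/G_{aa}$, so that
$\Delta_a=\Delta_0G_{aa}(1+\kappa K)$. By Proposition \ref{p3},
$K<3-\frac13=\frac83$. We examine three limits in $\cal D$.

\begin{itemize}
\item Let $u_1=-1$, $u_3=1$ and $u_2\to-1$. Then $a=b=0$, $h-\bar u=y\to0$
and $z\to2$. By Lemma \ref{l1} and the equality case of (\ref{gab}),
$G_{aa}=G_{bb}\to3$ and $G_{ab}\to1$. Hence $K\to\frac83$.

\item Let $u_1=-1$, $u_2=1$ and $u_3\to1$. Then $a=b=0$ and $h-\bar u=z$.
The integral $\oint du/w$ diverges at $u=1$ in the limit, so $\bar u\to1$.
Hence $G_{bb}=2+z/x-z/y\le1+z/x\to1$.

\item Let $u_3\to\infty$ with $u_1,u_2$ fixed. Then
$G_{ab}\ge-1/z-3+2(z-x)\to\infty$. Hence $K\to-\infty$.
\end{itemize}

Since $\cal D$ is connected, the range of $G_{bb}$ is exactly $(1,3)$ and
the range of $K$ is exactly $(-\infty,\frac83)$. Recall that $\kappa>-1$.
It follows that $\Delta$ has no zeroes if and only if $\kappa\ge-\frac13$,
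that is, $C\le\frac32A$. Likewise $\Delta_a$ has no zeroes if and only if
$-\frac38\le\kappa\le0$, that is, $A\le C\le\frac85A$. $\Box$

\section{The frequency map of the Kovalevskaya top}

From now on we use the notation (\ref{S}) and assume that $S$ has simple
roots. Put $\lambda=2\ell^2$. Let $c_\pm=h\pm\sqrt k$ be the roots of $Q$,
and $e_1,e_2,e_3$ those of $\varphi$. Note that
\begin{equation}\label{roots}
\varphi(c_\pm)=c_\pm-\lambda,\qquad e_iQ(e_i)=\lambda-e_i .
\end{equation}
Let $\Gamma$ be the compact genus two curve $w^2=-S(s)$, with the real
structure $\tau(s,w)=(\bar s,\bar w)$.

We use the classical solution of the problem in the following form, see
\cite{Ko} and, for the real level sets, \cite{Kh,AS,DRV}.

\begin{quote}\em
If $S$ has simple roots, then $(h,k,\ell)$ is a regular value of the
integrals. On each torus of the level set, the Kovalevskaya variables define
two real points $(s_1,w_1)$, $(s_2,w_2)$ of $\Gamma$. Their Abel map is a
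finite covering of a component of the real part of the Jacobian. After a
constant rescaling of time, the motion satisfies
$$\frac{ds_1}{w_1}+\frac{ds_2}{w_2}=0,\qquad
\frac{s_1ds_1}{w_1}+\frac{s_2ds_2}{w_2}=dt .$$
\end{quote}

Let $L\subset H_1(\Gamma,\R)$ be the subspace fixed by $\tau$. It is
Lagrangian and contains the classes of the real ovals. By Riemann's bilinear
relations, integration identifies $L$ with the dual of the space of
differentials $g\,ds/w$, where $g$ is a real polynomial of degree at most
one. We call such a polynomial \emph{linear}.

The frequency vector of a torus is therefore carried, by a locally constant
isomorphism, to the class $\sigma\in L$ defined by
\begin{equation}\label{sigma}
\oint_\sigma\frac{ds}w=0,\qquad\oint_\sigma\frac{s\,ds}w=1 .
\end{equation}
Kolmogorov's condition says that $(h,k)\mapsto\sigma$ is a local
diffeomorphism.

\subsection{The reciprocity law}

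There is a unique real monic quadratic polynomial $N(s)$ such that the
differential of the second kind $\Theta=N\,ds/w$ has zero periods on $L$.
For a root $e$ of $S$, let $\epsilon(e)$ be the residue of $1/Q+s/\varphi$
at $e$. Thus $\epsilon(c_\pm)=1/Q'(c_\pm)$ and
$\epsilon(e_i)=e_i/\varphi'(e_i)$.

\begin{proposition}\label{p4}
A torus is degenerate if and only if the bilinear form
$$B(g,\tilde g)=\sum_{S(e)=0}\frac{\epsilon(e)N(e)\,g(e)\tilde g(e)}{S'(e)}$$
on the space of linear polynomials is degenerate.
\end{proposition}

\noindent{\bf Proof.}
Let $\delta$ be a variation of $(h,k)$ with $\ell$ fixed. Then $g=\delta Q$
is an arbitrary linear polynomial, and $\delta\varphi=sg$. By
(\ref{sigma}), $\oint_\sigma\tilde g\,ds/w$ is constant for each fixed
linear $\tilde g$. Differentiating, we get
$$\oint_{\delta\sigma}\frac{\tilde g\,ds}w=\frac12\oint_\sigma\eta,\qquad
\eta=g\tilde g\Big(\frac1Q+\frac s\varphi\Big)\frac{ds}w .$$
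So it suffices to show that $\oint_\sigma\eta$ is a non-zero constant
multiple of $B(g,\tilde g)$.

Let $\sigma'$ be the Poincar\'e dual of the class of $\Theta$. It is
orthogonal to $L$, and hence lies in the complexification of $L$. By the
reciprocity law, the period over $\sigma'$ of any differential $\xi$ of the
second kind is $\pm2\pi i$ times the sum of the residues of $\xi\int\Theta$.
Here $\int\Theta$ denotes local primitives.

At infinity, $\int\Theta$ has a simple pole, $ds/w$ has a double zero, and
$s\,ds/w$ is regular and non-zero. Hence $\sigma'$ is a non-zero multiple of
$\sigma$. The differential $\eta$ also vanishes at infinity, so that point
gives no residue. Near a finite branch point $e$ we have, to leading order,
$$\int\Theta=\frac{2N(e)(s-e)}w,\qquad
\eta=\frac{\epsilon(e)g(e)\tilde g(e)}{s-e}\,\frac{ds}w .$$
The residue of the product on $\Gamma$ is
$-4\epsilon(e)N(e)g(e)\tilde g(e)/S'(e)$. $\Box$

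\subsection{The equation of the degenerate tori}

Define two polynomials of degree at most three by
\begin{equation}\label{D}
D=(s-\lambda)\varphi'-\varphi=s(s-\lambda)Q'-\lambda Q,\qquad
F=sD-Q'\varphi .
\end{equation}

\begin{proposition}\label{p5}
{\rm (i)} If $\ell=0$, a torus is degenerate if and only if $N(0)N(h)=0$.

{\rm (ii)} If $\ell\ne0$ and $N$ has distinct roots $n_1,n_2$, a torus is
degenerate if and only if
$$W:=F(n_1)D(n_2)-F(n_2)D(n_1)=0 .$$
\end{proposition}

\noindent{\bf Proof.}
(i) Here $S=sQ(Q+1)$. We have $\epsilon(0)=0$, and $\epsilon=1/Q'$ at the
other four roots. So $B(g,g)$ is the sum of the residues of $Ng^2/(Q'S)$ at
these four roots. For $h\ne0$ the remaining poles are $0$ and $h$, whence
$$B(g,g)=\frac1{2h}\left(\frac{N(0)g(0)^2}{S'(0)}
+\frac{N(h)g(h)^2}{k(1-k)}\right).$$
In the basis $1,s$ the determinant of $B$ is $N(0)N(h)/(4S'(0)k(1-k))$.
By continuity this formula holds for $h=0$ as well.

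(ii) Let $\cal P$ be the space of polynomials $P$ of degree at most three
such that $\sum_e\epsilon(e)P(e)\tilde g(e)/S'(e)=0$ for all linear
$\tilde g$. The form $B$ is degenerate exactly when $\cal P$ contains a
non-zero multiple of $N$. It is enough to show that $D,F$ is a basis of
$\cal P$.

Up to a factor, the only linear relation between the values of cubics at
the five roots of $S$ is $\sum_eP(e)/S'(e)=0$. At each of these roots,
$$\epsilon D=s(s-\lambda),\qquad \epsilon F=s^2(s-\lambda)-\varphi .$$
The right-hand sides have degree at most two, so $D,F\in\cal P$. They are
independent, because $D(e_i)\ne0$ and $F(e_i)=e_iD(e_i)$.

If $\dim{\cal P}>2$, then $\epsilon\tilde g=1$ at all five roots for some
linear $\tilde g$. The roots $c_\pm$ force $\tilde g=Q'$. The roots $e_i$
then give $\varphi'(e_i)=e_iQ'(e_i)$, that is, $Q(e_i)+1=0$. This implies
$\lambda=0$, a contradiction. $\Box$

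\section{The case of real roots}

We first recall the known restrictions on the roots, and include a proof.

\begin{lemma}\label{l2}
If the level set is not empty, then $c_+>\lambda$ and $\varphi$ has no
negative roots.
\end{lemma}

\noindent{\bf Proof.}
Expanding the integrals, one checks the identity
$$\frac{\varphi(s)}s=\Big(\frac{r^2}2-s-\gamma_1\Big)^2+(r^2-2s)q^2
+(pr+\gamma_3)^2-\frac2s(sp+\ell)^2 .$$
Thus $\varphi\le0$ for $s<0$, which excludes simple negative roots.

Next, put $v=p+iq$ and write $v^2+\gamma_1+i\gamma_2=\zeta^2$. Then
$\frac12c_+=p^2+(\Im\zeta)^2+\frac14r^2$ and
$$p\gamma_1+q\gamma_2=
\Re\big[(\zeta-v)(\bar\zeta+\bar v)(p+i\Im\zeta)\big].$$
The product of the first two factors has modulus $|\gamma_1+i\gamma_2|$.
The Cauchy--Schwarz inequality now gives $\ell^2\le\frac12c_+$. Equality is
excluded by (\ref{roots}), since the roots of $S$ are simple. $\Box$

\vspace{2ex}
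In the rest of this section the roots $r_1<\dots<r_5$ of $S$ are real. The
real ovals of $\Gamma$ lie over $(-\infty,r_1]$, $[r_2,r_3]$ and
$[r_4,r_5]$. Since $\Theta$ has zero periods on them, the roots of $N$
satisfy
\begin{equation}\label{n}
r_2<n_1<r_3,\qquad r_4<n_2<r_5 .
\end{equation}
In particular $S(n_i)<0$.

If $\ell=0$, the roots of $\varphi$ are $0$ and $h\pm\sqrt{k-1}$. So $k>1$,
and $h>0$ by Lemma \ref{l2}. Then $S(0)=0$ and $S(h)=hk(k-1)>0$. Hence
$N(0)N(h)\ne0$, and Proposition \ref{p5}(i) proves Theorem \ref{t3}(i) in
this case.

Let now $\lambda>0$, and order the roots of $\varphi$ as $0<e_1<e_2<e_3$.
By (\ref{roots}) and Lemma \ref{l2}, each $e_i$ satisfies either
$e_i<\min(\lambda,c_-)$ or $\max(\lambda,c_-)<e_i<c_+$. The sign of
$\varphi(c_-)$ determines the order of $\lambda$ and $c_-$. This leaves four
arrangements:
$$\begin{array}{ll}
\mbox{(a)}\ \ e_1<\lambda<c_-<e_2<e_3<c_+,\quad&
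\mbox{(b)}\ \ e_1<e_2<c_-<\lambda<e_3<c_+,\\
\mbox{(c)}\ \ c_-<\lambda<e_1<e_2<e_3<c_+,&
\mbox{(d)}\ \ e_1<e_2<e_3<\lambda<c_-<c_+.
\end{array}$$

\subsection{The cases (a) and (b)}

Written out, the form of Proposition \ref{p4} is
$$B(g,g)=\sum_\pm\frac{N(c_\pm)}{\varphi(c_\pm)}
\frac{g(c_\pm)^2}{Q'(c_\pm)^2}
+\sum_i\frac{e_iN(e_i)}{Q(e_i)}\frac{g(e_i)^2}{\varphi'(e_i)^2}.$$
By (\ref{n}), the signs of $N$ at $r_1,\dots,r_5$ are $+,+,-,-,+$. In both
arrangements the numbers $\varphi(c_\pm)$ and $Q(e_i)$, listed in the order
of the roots, have these same signs. So $B$ is positive definite.

\subsection{A comparison lemma}

In the cases (c) and (d) we shall prove that $D(n_1)D(n_2)\neq0$ and
$\chi(n_1)<\chi(n_2)$, where
$$\chi=\frac FD=s-\frac{Q'\varphi}D .$$
By Proposition \ref{p5}(ii), this implies non-degeneracy. We need the
position of the roots of $N$ relative to those of $D$.

\begin{lemma}\label{l3}
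Let $J\subset(0,\infty)\setminus\{\lambda\}$ be one of the intervals
$[r_2,r_3]$, $[r_4,r_5]$. Suppose that its endpoints are both roots of $Q$
or both roots of $\varphi$. Suppose also that $D$ has one root $d$ in $J$
and two real roots $d',d''$ outside $J$. Let $n$ be the root of $N$ in $J$
and $n'$ the other root, and put
$$\mu(s)=\frac{\sqrt s\,|s-\lambda|\,|s-n'|}{|s-d'|\,|s-d''|}.$$
If $\mu$ increases on $J$, then $n>d$. If $\mu$ decreases on $J$, then $n<d$.
\end{lemma}

\noindent{\bf Proof.}
The function $\Phi=sQ/(s-\lambda)$ satisfies $\Phi+1=\varphi/(s-\lambda)$
and $\Phi'=D/(s-\lambda)^2$. It takes equal values at the endpoints of $J$.
Hence
$$\int_J\frac{D\,ds}{\sqrt s\,|s-\lambda|\,|w|}
=\int_J\frac{d\Phi}{\sqrt{-\Phi(\Phi+1)}}=0 .$$
This says that $d$ is the barycentre of the positive measure
$$m=\frac{|s-d'|\,|s-d''|}{\sqrt s\,|s-\lambda|\,|w|}\,ds$$
on $J$. The equality $\int_JN\,ds/|w|=0$ says that $n$ is the barycentre of
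$\mu m$. A strictly increasing density moves the barycentre to the right,
and a strictly decreasing one moves it to the left. $\Box$

\subsection{The case (c)}

Here $n_1\in(e_1,e_2)$ and $n_2\in(e_3,c_+)$. By (\ref{D}), the signs of $D$
at $\lambda,e_1,e_2,e_3$ are $+,+,-,+$. The leading coefficient of $D$ is
$2$, so its roots satisfy
$$d_1<\lambda,\qquad e_1<d_2<e_2<d_3<e_3 .$$
On $[e_1,e_2]$ the function
$$\mu=\sqrt s\cdot\frac{s-\lambda}{s-d_1}\cdot\frac{n_2-s}{d_3-s}$$
is a product of positive increasing factors. By Lemma \ref{l3}, $n_1>d_2$,
and so $D(n_1)<0$. Since $Q(n_1)<0$, formula (\ref{D}) gives $Q'(n_1)<0$.
Also $\varphi(n_1)>0$. Therefore $\chi(n_1)<n_1<e_2$.

At $s=n_2$ we have $D>0$, $\varphi>0$ and $Q<0$. If $Q'(n_2)\le0$, then
$\chi(n_2)\ge n_2>e_2$. If $Q'(n_2)>0$, then at this point
$$D>s(s-\lambda)Q'>(s-e_1)(s-e_3)Q' .$$
Hence $Q'\varphi/D<s-e_2$, and again $\chi(n_2)>e_2$. In both cases
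$\chi(n_1)<\chi(n_2)$.

\subsection{The case (d)}

Here $n_1\in(e_2,e_3)$ and $n_2\in(c_-,c_+)$. The signs of $D$ at
$e_1,e_2,e_3,c_-,h$ are $-,+,-,-,+$, so its roots satisfy
$$e_1<d_1<e_2<d_2<e_3,\qquad c_-<d_3<h .$$
On $[e_2,e_3]$ and on $[c_-,c_+]$, the function of Lemma \ref{l3} equals
$$\frac{\sqrt s}{s-d_1}\cdot\frac{\lambda-s}{d_3-s}\cdot(n_2-s)
\qquad\mbox{and}\qquad
\sqrt s\cdot\frac{s-\lambda}{s-d_2}\cdot\frac{s-n_1}{s-d_1},$$
respectively. All factors in the first product decrease, and all factors in
the second increase. Hence $n_1<d_2$ and $n_2>d_3$, so $D$ is positive at
both roots of $N$. As $Q'(n_1)<0$ and $\varphi(n_1)<0$, we get
$\chi(n_1)<n_1$.

We claim that $n_2<h$. Suppose first that $n_1\le\frac12(e_2+e_3)$. For
$s>e_3$ we then have
$$\frac1{s-n_1}\le\frac12\Big(\frac1{s-e_2}+\frac1{s-e_3}\Big),$$
so $(s-n_1)/\sqrt\varphi$ is strictly decreasing. The point $n_2$ is the
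barycentre on $[c_-,c_+]$ of this function times the measure
$ds/\sqrt{-Q}$, which is symmetric about $h$. Thus $n_2<h$.

Suppose next that $n_1>\frac12(e_2+e_3)$. On the unbounded oval write
$w=Y\sqrt{e_1-s}$, where $Y=\sqrt{(e_2-s)(e_3-s)Q}>0$. The function
$\sqrt{e_1-s}$ is meromorphic on $\Gamma$ near this oval, so
$ds/\sqrt{e_1-s}$ is exact there. Subtracting it from $\Theta$, we obtain
$$\int_{-\infty}^{e_1}\Big(\frac NY-1\Big)\frac{ds}{\sqrt{e_1-s}}=0 .$$
If $n_2\ge h$, the inequality of arithmetic and geometric means gives $N>Y$
on $(-\infty,e_1)$. This is a contradiction, and the claim is proved.

It follows that $Q'(n_2)<0$, while $\varphi(n_2)$ and $D(n_2)$ are positive.
Therefore $\chi(n_2)>n_2>n_1>\chi(n_1)$. This completes the proof of
Theorem \ref{t3}(i). $\Box$

\section{Degenerate tori of the Kovalevskaya top}

We now prove Theorem \ref{t3}(ii). The points with $\gamma=(1,0,0)$, $p=0$,
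$q^2=1-\sqrt k$ have $\ell=0$ and $h=\frac12r^2-\sqrt k$. So the level set
is not empty when
\begin{equation}\label{nonempty}
\ell=0,\qquad 0<k<1,\qquad h>-\sqrt k .
\end{equation}

\subsection{The region $2\ell^2>h-\sqrt k$}

Take $h=\ell=0$ and $k=\frac12$. The curve is $w^2=s(\frac14-s^4)$. Put
$c=1/\sqrt2$ and $m_j=\int_0^cs^jds/w>0$. Consider the oval over $[0,c]$,
and the class $\beta+\tau\beta$, where $\beta$ is the cycle over the segment
$[0,ic]$. Both belong to $L$. For a suitable branch of $w$,
$$\int_0^{ic}\frac{s^jds}w=e^{(2j+1)\pi i/4}m_j .$$
Hence the periods of $(1,s,s^2)\,ds/w$ over the two classes are proportional
to $(m_0,m_1,m_2)$ and $(m_0,-m_1,-m_2)$. The two classes therefore span
$L$, and $N=s^2-(m_2/m_1)s$. Since $N(0)=0$, this level is degenerate by
Proposition \ref{p5}(i).

\subsection{The region $2\ell^2<h-\sqrt k$}

The map $(h,k,\lambda)\mapsto\varphi$ is a diffeomorphism of $\R^3$ onto the
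space of real monic cubics. Fix $e\in(1,2/\sqrt3)$. The cubic $(s-e)^3$
corresponds to
$$h={\textstyle\frac32}e,\qquad
k=1-{\textstyle\frac34}e^2\in(0,{\textstyle\frac14}),\qquad\lambda=e^3 .$$
Here $c_->e$, and so $c_--\lambda=\varphi(c_-)>0$. Let $P(t)$ be a real
monic cubic with a pair of non-real roots, and put
$$\varphi(s)=\varepsilon^3P(t),\qquad s=e+\varepsilon t .$$
For small $\varepsilon>0$ the corresponding value $(h,k,\ell)$ belongs to
our region, uniformly for $P$ in a compact set.

One real oval lies over $[c_-,c_+]$, so $N$ has a root $n_2$ in this
interval. To locate the other root $n_1$, consider the elliptic curve
$v^2=-P(t)$. Let $\beta$ be the cycle over a path from the real root of $P$
to a non-real one, and put $\beta_+=\beta+\tau\beta$. This real class is
non-zero, as one sees modulo two, so $\oint_{\beta_+}dt/v\neq0$. Since
$Q(e)>0$, it also defines an element of $L$. On this cycle
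$(s-n_2)/\sqrt Q$ is a non-zero constant up to a factor $1+O(\varepsilon)$.
The condition $\oint_{\beta_+}\Theta=0$ therefore gives
$$n_1=e+\varepsilon\big(\bar t+o(1)\big),\qquad
\bar t=\oint_{\beta_+}\frac{t\,dt}v\Big/\oint_{\beta_+}\frac{dt}v .$$

In the determinant $W$ we may replace $F$ by $F-eD=(s-e)D-Q'\varphi$. This
polynomial is $O(\varepsilon^3)$ at $n_1$, and its limit as
$\varepsilon\to0$ is $(4e-3e^3)(s-e)^3$. Moreover,
$D(n_1)=\varepsilon^2\big((e-e^3)P'(\bar t)+o(1)\big)$. Hence
$$W=\varepsilon^2\Big[(4e-3e^3)(e^3-e)(n_2-e)^3\,P'(\bar t)+o(1)\Big].$$
The coefficient of $P'(\bar t)$ is positive and bounded away from zero.

For $P=t^3+t$ we have $P'(\bar t)>0$. For $P=(t-1)(t^2+\eta^2)$ with small
$\eta>0$, take the path from $1$ to $0$ and then to $i\eta$. The horizontal
part contributes $2+o(1)$ to $\int t\,dt/v$ and $\log(1/\eta)+O(1)$ to
$\int dt/v$, up to a common sign. The vertical part contributes $O(\eta)$
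and $O(1)$, respectively. Thus $\bar t\sim2/\log(1/\eta)$, and
$P'(\bar t)=3\bar t^2-2\bar t+\eta^2<0$.

Join these two cubics by a path of real monic cubics with non-real roots.
For small $\varepsilon$, the roots $n_1,n_2$ stay distinct along the path
and $W$ changes sign. So $W=0$ at some point of the path.

It remains to check that the level set over this point is not empty. The
map given by the integrals is proper, so the number of tori is constant
along a path of regular values. For $P=t^3+t$ the cubic $\varphi$ is
increasing. Starting there, decrease $\lambda$ to zero with $h,k$ fixed. The
cubic keeps a pair of non-real roots and $\varphi(c_\pm)$ stays positive, so
the roots of $S$ remain simple. We end at a value satisfying
(\ref{nonempty}). Thus all the level sets considered are non-empty, and
Proposition \ref{p5}(ii) yields a degenerate torus. Theorem \ref{t3} is
proved. $\Box$

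\end{document}
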